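\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem*{claim}{Theorem Y5 (as claimed)}
\newcommand{\Uc}{U_{\mathrm{comb}}}
\newcommand{\QED}{\hfill Q.E.D.}

\title{\Large Using an Exact Criterion to Decide When Combining Randomized and
Non-randomized Studies Shortens the Confidence Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pooling a randomized controlled trial (RCT) with an observational study (OS) is
attractive because the two are exposed to different biases. Yu, Karmakar,
Vandeleest and Schwarz pool them by multiplying two sensitivity analysis
$p$-values. Their main efficiency theorem asserts that the resulting confidence
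interval eventually lies strictly inside both single-study intervals. However,
the assertion is false under its stated hypotheses, even for normal data with no
bias. This paper replaces it with a necessary and sufficient condition that holds
at every sample size and confidence level. The proof evaluates the product of the
$p$-values at one point. Under standard regularity conditions, the criterion
recovers the claimed gain, with probability tending to one, for studies of
comparable size. It also identifies the ratio of sizes at which the gain is lost.
\end{abstract}

\noindent{\it Keywords:} Causal inference, confidence interval, Fisher's
combination, matching, sensitivity analysis.

\section{Introduction}
\subsection{Two data sources and one confidence interval}

An OS may be confounded, and an RCT may not represent the population of interest.
\citet{yu2024}, henceforth YKVS, bound these two biases by parameters $\Gamma$ and
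$\Delta$, compute a $p$-value from each study, and invert the product test of
\citet{fisher1932}. When is the resulting interval better than both intervals that
the investigator already has? The central result of YKVS, their Theorem~5, answers
that it is strictly better in large samples whenever the two single-study limits
approach each other and the confidence level tends to one. We write Y5 for this
theorem and label their other results likewise. All references are to the arXiv
version.

Several lines of research bear on the question. For testing, \citet{littell1971}
showed that Fisher's method is optimal in the sense of Bahadur efficiency. In
two-stage trials it is routine to read the product rule as a bound on the second
$p$-value given the first \citep{bauer1994}. Our proof applies that classical
reading at a confidence limit. For estimation, \citet{pawel2025} study combined
$p$-value functions from two trials and note that Fisher's method can increase the
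standard error. \citet{balaji2026} obtain an exact condition for improving on both
studies with a different procedure, an oracle convex combination of estimated
bounds. The only argument for Theorem~Y5 known to us is that of YKVS, which uses a
chi-squared concentration inequality with a tuning constant chosen to meet two
competing constraints.

\subsection{What can be proved}

Theorem~Y5 cannot be proved as stated, because Proposition~\ref{prop:counter} is a
counterexample. We prove its conclusion in exactly the cases where the conclusion
is true. This is Theorem~\ref{thm:main}, whose proof takes a few lines and needs no
tail inequality, tuning constant or limit. Theorem~\ref{thm:size} translates the
criterion into sample sizes. Since a short interval is useful only if it covers,
Section~\ref{sec:valid} also treats the validity results Y4 and Y1, the second of
which needs a correction. We assume no result of YKVS. All proofs are in the
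supplementary materials.

\section{Notation and Framework}

The target is the average treatment effect on the treated population of the OS
(ATOT), $\beta^\star=E\{Y(1)-Y(0)\mid Z=1\}$. The OS has $I$ matched sets. Set $i$
has $J_i\ge2$ units with outcomes $Y_{ij}$, and only unit $T_i$ is treated. Let
$\eta_{ij}=\Pr(T_i=j\mid\mathcal F)$, where $\mathcal F$ records the matched sets,
the potential outcomes, and the observed and unobserved covariates. The model of
\citet{rosenbaum2002} requires $(\eta_{i1},\dots,\eta_{iJ_i})$ to belong to
\[
W_i=\Big\{w\in[0,1]^{J_i}:\ \textstyle\sum_jw_j=1,\ \ w_j\le\Gamma w_k
\text{ for all }j,k\Big\}.
\]
The RCT supplies an estimate $\hat\beta_r$ with standard error $\hat\sigma_r$. The
second sensitivity model requires its estimand to be within $\Delta$ of
$\beta^\star$.

To test $\beta^\star=b$ against $\beta^\star<b$, YKVS give set $i$ the score
\begin{equation}\label{eq:psi}
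\psi_i(b)=\frac{J_i}{J_i-1}\,\min_{w\in W_i}\sum_{j\ne T_i}w_j\,(Y_{ij}-Y_{iT_i}+b);
\end{equation}
Supplement~S1.1 derives this form from theirs. Let $\bar\psi(b)$ and $S(b)$ be the
sample mean and standard deviation of the scores, and let
$t(b)=\sqrt I\,\bar\psi(b)/S(b)$. The two $p$-values are\footnote{YKVS display
$p$-values for the greater-than alternative, but their upper limits and their
Assumption~4.3 require $p$-values that decrease in $b$. We therefore use the
less-than versions, which they obtain by negating the outcomes. For the RCT we use
their large-sample option, since their Monte Carlo $p$-value is a step function and
Theorem~Y5 assumes continuity.}
\begin{equation}\label{eq:p}
p_o(b)=\sup_{b'\ge b}\big[1-\Phi\{t(b')\}\big],\qquad
p_r(b)=1-\Phi\{(b-\hat\beta_r-\Delta)/\hat\sigma_r\}.
\end{equation}

For independent uniform variables $V$ and $V'$, and $0<\kappa<1$, we have
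$\Pr(VV'<\kappa)=\int_0^1\min(1,\kappa/v)\,dv=\kappa\{1+\log(1/\kappa)\}$.
Fisher's critical value $\kappa_\alpha=\exp(-\chi^2_{4;1-\alpha}/2)$ is thus the
solution of
\begin{equation}\label{eq:kappa}
\kappa_\alpha\{1+\log(1/\kappa_\alpha)\}=\alpha .
\end{equation}
With $\sup\emptyset=-\infty$, the upper confidence limits are
\[
U_j(a)=\sup\{b:p_j(b)\ge a\}\quad(j=o,r),\qquad
\Uc=\sup\{b:p_o(b)p_r(b)\ge\kappa_\alpha\}.
\]
Write $u=\min\{U_o(\alpha),U_r(\alpha)\}$ for the better single-study limit, and
$z_a=\Phi^{-1}(1-a)$. Lower limits are handled by changing signs, and two-sided
intervals by using $\alpha/2$ at each end.

For asymptotic statements, the studies are indexed by $s$, their sizes tend to
infinity, and $\alpha=\alpha_s\to0$. YKVS expressly allow the sizes to grow at
different rates. We put $L=\log(1/\alpha)$ and usually suppress $s$.

\begin{claim}
Suppose that both sensitivity models hold and that
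\emph{(i)} $p_o$ and $p_r$ are nonincreasing;
\emph{(ii)} they are continuous;
\emph{(iii)} $U_o(\alpha)-U_r(\alpha)\to0$, and both $p$-values tend to zero at each
$b>\lim_sU_o(\alpha)$.
Then $\Uc<u$ for all large $s$.
\end{claim}

\section{Efficiency: An Exact Criterion}
\subsection{When the combination improves on both studies}

Define the threshold
\[
c_\alpha=\frac{\kappa_\alpha}{\alpha}=\frac1{1+\chi^2_{4;1-\alpha}/2}.
\]

\begin{theorem}\label{thm:main}
Let $p_o,p_r:\mathbb R\to[0,1]$ be any continuous nonincreasing functions, let
$0<\alpha<1$, and suppose that $u$ is finite. Put $q=\max\{p_o(u),p_r(u)\}$. Then
\[
\Uc<u\quad\Longleftrightarrow\quad q<c_\alpha\quad\Longleftrightarrow\quad
\max\{U_o(c_\alpha),U_r(c_\alpha)\}<u .
\]
If $q>c_\alpha$, then $\Uc>u$.
\end{theorem}

In words, combining helps precisely when the other study rejects the better
study's limit at the lenient level $c_\alpha$. The statement is deterministic, so
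it applies to every design and to all $\Gamma$ and $\Delta$. Finiteness of $u$ is
already implicit in (iii). The asymptotic consequences follow from
$c_\alpha\sim1/L$.

\begin{corollary}\label{cor}
Assume \emph{(i)} and \emph{(ii)}, with $U_o(\alpha)$ and $U_r(\alpha)$ finite.
\begin{enumerate}
\item[(a)] The conclusion of Theorem~Y5 holds if $\limsup_s qL<1$, and only if
$\limsup_s qL\le1$. In particular, it holds if both $p$-values are $o(1/L)$ at some
point $b_0<\liminf_su$.
\item[(b)] For all large $s$, $\Uc<\max\{U_o(\alpha),U_r(\alpha)\}$. Hence, under
\emph{(iii)}, $\Uc<u+o(1)$.
\end{enumerate}
\end{corollary}

Part (a) covers the Bahadur setting that motivated Theorem~Y5, in which $L$ is of
the order of the sample sizes and both $p$-values decay exponentially somewhere
below the common limit. Part (b) is a guarantee that survives under the original
hypotheses.

\subsection{A counterexample to the original statement}

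Condition (iii) makes the two limits close in absolute terms. It does not stop one
study from being nearly uninformative on the scale of the other.

\begin{proposition}\label{prop:counter}
Suppose there are no covariates, and $Y(1)=Y(0)$ is standard normal, independently
across units and of treatment. Take $\Gamma=1$, $\Delta=0$ and $\alpha_s=1/s$ for
$s\ge3$. Let the OS have $s^2$ pairs. Let the RCT be completely randomized with $s$
units per arm and analyzed by the difference in means with its usual standard
error. Then the hypotheses of Theorem~Y5 hold almost surely, but
$\Pr\{\Uc>U_o(\alpha)\}\to1$.
\end{proposition}

Thus Theorem~Y5 fails whether it is read almost surely or in probability.
Supplement~S1.2 locates the errors in the original argument.

\subsection{How unequal the two studies can be}

We now apply the criterion to the $p$-values \eqref{eq:p}, for any fixed
$\Gamma\ge1$ and $\Delta\ge0$. Let $n_o=I$, let $n_r$ be the size of the RCT, and
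let $n_{\min}$ and $n_{\max}$ be the smaller and the larger of the two.

\begin{assumption}\label{assm}
We have $L=o(n_{\min})$, and there are constants $\theta_o,\theta_r$ and
$\sigma,\sigma'>0$ such that
\begin{align*}
\sqrt{n_o}\,\bar\psi(\theta_o)&=O_P(1), & S(\theta_o)&\to_P\sigma,\\
\sqrt{n_r}\,(\hat\beta_r+\Delta-\theta_r)&=O_P(1), &
\sqrt{n_r}\,\hat\sigma_r&\to_P\sigma'.
\end{align*}
\end{assumption}

The second line is ordinary root-$n$ behavior of the RCT estimate. The first holds
for i.i.d.\ matched sets when $\theta_o$ solves $E\psi_1(\theta_o)=0$ and
$\psi_1(\theta_o)$ has finite positive variance.

\begin{theorem}\label{thm:size}
Under \emph{(i)--(iii)} and Assumption~\ref{assm}, let
\[
R_s=\frac{n_{\min}}{n_{\max}}\cdot\frac{L}{\log L}.
\]
Then $\Pr(\Uc<u)\to1$ if $R_s\to\infty$, and $\Pr(\Uc<u)\to0$ if $R_s\to0$.
\end{theorem}

In particular, the gain claimed by YKVS occurs with probability tending to one when
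$n_{\max}/n_{\min}$ stays bounded. It is lost when the smaller study is much less
than a fraction $(\log L)/L$ of the larger.

\section{Validity: The Combined Interval and the OS Input}\label{sec:valid}

Theorem~Y4 says that valid $p$-values yield a valid combined interval. For
independent $p$-values this is correct, by the usual argument for Fisher's test. We
record it with an error term, so that $\epsilon\to0$ gives the asymptotic version.

\begin{proposition}\label{prop:fisher}
If $p_o(\beta^\star)$ and $p_r(\beta^\star)$ are independent and
$\Pr\{p_j(\beta^\star)<x\}\le x+\epsilon$ for $j=o,r$ and all $x\in[0,1]$, then
$\Pr(\Uc<\beta^\star)\le\alpha+2\epsilon$.
\end{proposition}

Theorem~Y1 is meant to supply the OS input. It asserts that, under Rosenbaum's
model, with independent matched sets and moment conditions, the test based on
$t(\beta^\star)$ has asymptotic level at most $\alpha$ for each $\alpha<1/2$.
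(It is stated for the opposite tail, which is equivalent after negating the
outcomes.) With heterogeneous effects this can fail.

\begin{proposition}\label{prop:os}
There is a population with binary outcomes and one binary covariate such that exact
pair matching satisfies Rosenbaum's model with $\Gamma=2$, while
$t(\beta^\star)\to_P\infty$ and $p_o(\beta^\star)\to_P0$.
\end{proposition}

In the example the effect depends on the hidden confounder. Theorem~Y1 permits
this; YKVS exclude it only later, on the common support, in their analysis of the
RCT. The test does remain valid for a weighted effect. For integrable potential
outcomes, put
\[
\tau_{ij}=Y_{ij}(1)-Y_{ij}(0),\qquad
\omega_{ij}=\frac{J_i\,\eta_{ij}(1-\eta_{ij})}{J_i-1},\qquad
\beta_\omega=\frac{\sum_{i,j}E(\omega_{ij}\tau_{ij})}{\sum_{i,j}E\omega_{ij}} .
\]

\begin{proposition}\label{prop:weighted}
Let the matched sets be independent and satisfy Rosenbaum's model. Suppose that
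$v=\sum_i\operatorname{Var}\psi_i(\beta_\omega)>0$ and
$\sum_iE\psi_i(\beta_\omega)^4=o(v^2)$ as $I\to\infty$. Then
$\limsup_I\Pr\{p_o(\beta_\omega)<\alpha\}\le\alpha$ for every fixed $\alpha<1/2$.
\end{proposition}

If the effect is constant, then $\beta_\omega=\beta^\star$. If there is no hidden
bias, then $\omega_{ij}=\eta_{ij}=1/J_i$, and $\beta_\omega$ is the mean effect on
the matched treated units. The studentization is due to \citet{fogarty2020}, and the
expectation bound behind Proposition~\ref{prop:weighted} is due to
\citet{fogarty2023}, who also found a related failure for the sample average effect
in sets of three or more units. We reprove what we use.

\section{Illustration with the Primate Study}

For two-sided 95\% intervals, $\alpha=0.025$, $c_\alpha\approx0.152$ and
$z_{c_\alpha}\approx1.027$. If two studies give normal-theory intervals with the
same center, Theorem~\ref{thm:main} says that combining improves on both exactly
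when the ratio of the larger width to the smaller is below
$z_\alpha/z_{c_\alpha}\approx1.91$.

For maternal weight three months after delivery, at $\Gamma=1$ and $\Delta=0$, YKVS
report $[-1.40,0.25]$ from the RCT and $[-0.40,-0.10]$ from the OS, a width ratio of
$5.5$. Their combined interval, $[-0.44,-0.09]$, strictly contains the OS interval.
The comparison is only illustrative, because the centers differ and that RCT is too
small for normal theory. It does show that the loss in
Proposition~\ref{prop:counter} occurs in practice.

\clearpage
\begin{center}{\Large Supplementary Materials}\end{center}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Details of the comparison with YKVS}
\subsection{Equivalent form of the score}

Drop the index $i$, and let $A_j=-Y_j+b\,1\{j=T\}$ be the negated adjusted outcomes.
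The score of YKVS is
\[
\Big(A_T-\frac{\sum_jA_j-A_T}{J-1}\Big)-\Big(\mu-\frac{\sum_jA_j-\mu}{J-1}\Big)
=\frac J{J-1}(A_T-\mu).
\]
Here $\mu$ is the maximum of $\sum_jw_jA_j$ over probability vectors proportional to
$\Gamma$ on some number of the largest $A_j$ and to $1$ on the rest
\citep{gastwirth2000}. This equals the maximum $\mu^*$ over all of $W$. Indeed,
$\max_{y\in[1,\Gamma]^J}\sum_jy_j(A_j-\mu^*)=0$, and this maximum is attained by
taking $y_j=\Gamma$ where $A_j>\mu^*$ and $y_j=1$ elsewhere. Hence
$A_T-\mu=\min_{w\in W}\sum_jw_j(A_T-A_j)$, which gives \eqref{eq:psi}.

\subsection{The original argument for Theorem Y5}

Write $p=p_r\{U_o(\alpha)\}$. With their tuning constant $a$, YKVS need
$\{4+2\log(\alpha p)\}/(2+a)<\log\alpha$, that is, $a\log\alpha-2\log p-4>0$. Their
display (I) has $\log(\alpha p)$ in place of $\log p$, which adds $2L$ to the left
side. In addition, their display (IV) needs a small RCT $p$-value at a point
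\emph{below} $U_o(\alpha)$, whereas (iii) concerns points above its limit.

\section{Proofs of the technical results}

\subsection{Proof of Theorem \ref{thm:main}}

If $f$ is continuous and nonincreasing, then $\{f\ge a\}$ is closed and contains
every point to the left of any of its points. So, for real $x$,
\begin{equation}\label{eq:key}
\sup\{b:f(b)\ge a\}<x\quad\Longleftrightarrow\quad f(x)<a .
\end{equation}
The set where $\min(p_o,p_r)\ge\alpha$ is $(-\infty,u]$, so by continuity the
smaller $p$-value at $u$ equals $\alpha$. Therefore
\[
p_o(u)\,p_r(u)=\alpha q,\qquad\text{while}\qquad\kappa_\alpha=\alpha c_\alpha .
\]
Applying \eqref{eq:key} at $x=u$ to $p_op_r$ gives the first equivalence. Applying
it to $p_o$ and $p_r$ separately, with $a=c_\alpha$, gives the second. If
$q>c_\alpha$, the product exceeds $\kappa_\alpha$ at $u$ and hence just to the right
of $u$. \QED

\subsection{Proof of Corollary \ref{cor}}

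Put $x=\log(1/\kappa_\alpha)$. By \eqref{eq:kappa}, $c_\alpha=1/(1+x)$ and
$L=x-\log(1+x)$. Thus $x\to\infty$ and
\begin{equation}\label{eq:cL}
c_\alpha L\to1 .
\end{equation}
Part (a) follows from Theorem~\ref{thm:main}, together with
$q\le\max_jp_j(b_0)$ when $b_0\le u$. For (b), both $p$-values are at most $\alpha$
at the larger limit. By \eqref{eq:cL}, $\alpha<c_\alpha$ for large $s$, so the
product there is at most $\alpha^2<\kappa_\alpha$. Now apply \eqref{eq:key}. \QED

\subsection{Proof of Proposition \ref{prop:counter}}

Neither study is biased, so both sensitivity models hold. Here $\psi_i(b)=b-D_i$,
where $D_i$ is the treated-minus-control difference in pair $i$. Let $\hat\beta_o$
be the mean of the $D_i$ and $\hat\sigma_o$ its usual standard error. For $j=o,r$,
\[
p_j(b)=\Phi\{(\hat\beta_j-b)/\hat\sigma_j\},\qquad
U_j(\alpha)=\hat\beta_j+z_\alpha\hat\sigma_j ,
\]
so (i) and (ii) hold. We have $\hat\beta_o\sim N(0,2/s^2)$ and
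$\hat\beta_r\sim N(0,2/s)$. Each $\hat\sigma_j^2$ is the corresponding variance times
a chi-squared variable divided by its degrees of freedom. Since
$0<z_\alpha\le\sqrt{2\log s}$, we get $EU_j(\alpha)^4=O(s^{-2}\log^2s)$, which is
summable. Both limits therefore tend to zero almost surely. For each $b>0$ it
follows that $p_j(b)<1/s$ eventually, and (iii) holds.

On the other hand, $U_o(\alpha)/\hat\sigma_r=O_P\{(s^{-1}\log s)^{1/2}\}$, so
\[
p_r\{U_o(\alpha)\}=\Phi\{\hat\beta_r/\hat\sigma_r+o_P(1)\}
\]
converges in distribution to a uniform variable. As $c_\alpha\to0$, it exceeds
$c_\alpha$ with probability tending to one. On that event the product of the
$p$-values at $U_o(\alpha)$ exceeds $\kappa_\alpha$, and continuity gives
$\Uc>U_o(\alpha)$. \QED

\subsection{Proof of Theorem \ref{thm:size}}

Every $w\in W_i$ has $1/(\Gamma J_i)\le w_j\le\Gamma/J_i$. By \eqref{eq:psi},
$\psi_i$ is therefore a minimum of affine functions with slopes in
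$[1/\Gamma,\Gamma]$. For $h\ge0$, this gives
\begin{equation}\label{eq:slope}
h/\Gamma\le\bar\psi(b+h)-\bar\psi(b)\le\Gamma h,\qquad |S(b+h)-S(b)|\le\Gamma h .
\end{equation}
The last bound holds because the sample standard deviation is a seminorm and the
increments of the scores lie in $[0,\Gamma h]$.

Let $a$ be either $\alpha$ or $c_\alpha$, and let $\delta=z_a/\sqrt{n_o}$. Since
$z_a^2\sim2\log(1/a)$, Assumption~\ref{assm} and \eqref{eq:cL} give $z_a\to\infty$,
$z_a^2=o(n_{\min})$, $\delta\to0$ and $\bar\psi(\theta_o)=o_P(\delta)$. Fix
$K>\max(6\Gamma\sigma,\,4\Gamma/\sigma,\,\sigma',\,1/\sigma')$. By
\eqref{eq:slope}, with probability tending to one,
\begin{align*}
\inf_{h\ge K\delta}t(\theta_o+h)
&\ge\inf_{h\ge K\delta}\frac{\sqrt{n_o}\,h/(2\Gamma)}{2\sigma+\Gamma h}
\ge\frac{Kz_a}{6\Gamma\sigma}>z_a,\\
t(\theta_o+\delta/K)&\le\frac{\sqrt{n_o}\,2\Gamma\delta/K}{\sigma/2}<z_a .
\end{align*}
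Thus $p_o(\theta_o+K\delta)<a<p_o(\theta_o+\delta/K)$. For the RCT we have directly
$U_r(a)=\theta_r+\{\sigma'+o_P(1)\}z_a/\sqrt{n_r}$. Hence, with probability tending
to one,
\[
\frac{z_a}{K\sqrt{n_j}}\le U_j(a)-\theta_j\le\frac{Kz_a}{\sqrt{n_j}}
\qquad(j=o,r;\ a=\alpha,c_\alpha).
\]
In particular $U_j(\alpha)\to_P\theta_j$, so (iii) forces a common value
$\theta_o=\theta_r=\theta$. On the same event, the ratio of positive numbers
\[
\frac{u-\theta}{\max_jU_j(c_\alpha)-\theta}
\qquad\text{is within a factor $K^2$ of}\qquad
\frac{z_\alpha/\sqrt{n_{\max}}}{z_{c_\alpha}/\sqrt{n_{\min}}}\sim\sqrt{R_s}.
\]
By Theorem~\ref{thm:main}, $\Uc<u$ exactly when the ratio on the left exceeds one.
\QED

\subsection{Proof of Proposition \ref{prop:fisher}}

Evaluate both $p$-values at $\beta^\star$, and take $V,V'$ independent of the data.
If $\Uc<\beta^\star$, then $p_op_r<\kappa_\alpha$. Conditioning on one factor at a
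time,
\[
\Pr(p_op_r<\kappa_\alpha)\le\Pr(Vp_r<\kappa_\alpha)+\epsilon
\le\Pr(VV'<\kappa_\alpha)+2\epsilon=\alpha+2\epsilon .
\]
\QED

\subsection{Proof of Proposition \ref{prop:os}}

Let $X$ and $Z$ be independent Bernoulli variables with means $1/2$ and $1/4$. Let
$Y(1)=X$, and let $Y(0)$ be binary with the following values of
$\Pr\{Y(0)=1\mid X,Z\}$.
\[
\begin{array}{c|cc}
 & Z=1 & Z=0\\ \hline
X=0 & 1/3 & 1/2\\
X=1 & 2/3 & 4/5
\end{array}
\]
Then $\beta^\star=\frac12-\frac12(\frac13+\frac23)=0$. At each value of $X$, the odds
of treatment given the potential outcomes are twice as large when $Y(0)=0$ as when
$Y(0)=1$. Sample units independently, and pair each treated unit with a distinct
control having the same $X$, without looking at outcomes. This is possible with
probability tending to one, and the pairs satisfy Rosenbaum's model with $\Gamma=2$.
The moment conditions of Theorem~Y1 hold because the outcomes are bounded and the
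pair differences have a fixed nondegenerate distribution at each value of $X$.

The control-minus-treated difference is $1$ with probability $1/4$, is $-1$ with
probability $1/10$, and is otherwise zero. The corresponding values of $\psi_i(0)$
are $2/3$, $-4/3$ and $0$. Thus
\[
\bar\psi(0)\to_P\frac16-\frac2{15}=\frac1{30},
\]
and $S(0)$ has a finite positive limit. By \eqref{eq:slope},
\[
\inf_{h\ge0}t(h)\ge\sqrt I\,\min\{\bar\psi(0)/S(0),\,1/4\}
\]
whenever $\bar\psi(0)>0$. The right side tends to infinity in probability, which
proves both claims. \QED

\subsection{Proof of Proposition \ref{prop:weighted}}

Choose $w_j=\eta_{ij}$ in \eqref{eq:psi} and average over $T_i$. This gives
\[
E\{\psi_i(b)\mid\mathcal F\}
\le\frac{J_i}{J_i-1}\sum_k\sum_{j\ne k}\eta_{ik}\eta_{ij}
\{Y_{ij}(0)-Y_{ik}(0)+b-\tau_{ik}\}
=\sum_k\omega_{ik}(b-\tau_{ik}),
\]
since the terms in $Y(0)$ cancel on exchanging $j$ and $k$. Put
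$M=\sum_i\psi_i(\beta_\omega)$ and $Q=\sum_i\psi_i(\beta_\omega)^2$. Then $EM\le0$.
By Lyapunov's central limit theorem, $(M-EM)/\sqrt v$ is asymptotically standard
normal. Also $EQ\ge v$ and $\operatorname{Var}Q=o(v^2)$, so $Q/v\ge1-o_P(1)$ by
Chebyshev's inequality.

If $p_o(\beta_\omega)<\alpha$, then $t(\beta_\omega)>z_\alpha>0$. Because
$IS(\beta_\omega)^2\ge Q-M^2/I$, this implies $M>0$ and
$M^2(1+z_\alpha^2/I)>z_\alpha^2Q$. Consequently
\[
\frac{M-EM}{\sqrt v}\ge\frac M{\sqrt v}
>z_\alpha\Big(\frac{Q/v}{1+z_\alpha^2/I}\Big)^{1/2}\ge z_\alpha-o_P(1),
\]
an event whose probability is at most $\alpha+o(1)$. \QED

\begin{thebibliography}{10}
\small

\bibitem[Balaji and Lehmann(2026)]{balaji2026}
Balaji, G. and Lehmann, B. (2026). Combining confidence intervals across data
sources for partially identified causal effects. arXiv:2612.04164.

\bibitem[Bauer and K\"ohne(1994)]{bauer1994}
Bauer, P. and K\"ohne, K. (1994). Evaluation of experiments with adaptive interim
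analyses. \emph{Biometrics}, 50, 1029--1041.

\bibitem[Fisher(1932)]{fisher1932}
Fisher, R. A. (1932). \emph{Statistical Methods for Research Workers}, 4th edition.
Oliver and Boyd.

\bibitem[Fogarty(2020)]{fogarty2020}
Fogarty, C. B. (2020). Studentized sensitivity analysis for the sample average
treatment effect in paired observational studies. \emph{Journal of the American
Statistical Association}, 115, 1518--1530.

\bibitem[Fogarty(2023)]{fogarty2023}
Fogarty, C. B. (2023). Testing weak nulls in matched observational studies.
\emph{Biometrics}, 79, 2196--2207. See Proposition~1 of arXiv:1908.07352.

\bibitem[Gastwirth et~al.(2000)]{gastwirth2000}
Gastwirth, J. L., Krieger, A. M. and Rosenbaum, P. R. (2000). Asymptotic
separability in sensitivity analysis. \emph{Journal of the Royal Statistical
Society, Series B}, 62, 545--555.

\bibitem[Littell and Folks(1971)]{littell1971}
Littell, R. C. and Folks, J. L. (1971). Asymptotic optimality of Fisher's method of
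combining independent tests. \emph{Journal of the American Statistical
Association}, 66, 802--806.

\bibitem[Pawel et~al.(2025)]{pawel2025}
Pawel, S., Roos, M. and Held, L. (2025). Combined $p$-value functions for compatible
effect estimation and hypothesis testing in drug regulation. arXiv:2503.10246.

\bibitem[Rosenbaum(2002)]{rosenbaum2002}
Rosenbaum, P. R. (2002). \emph{Observational Studies}, 2nd edition. Springer.

\bibitem[Yu et~al.(2024)]{yu2024}
Yu, R., Karmakar, B., Vandeleest, J. and Schwarz, E. B. (2024). Using a
two-parameter sensitivity analysis framework to efficiently combine randomized and
non-randomized studies. arXiv:2412.03731.

\end{thebibliography}
\end{document}
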